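# The Complexity of Absentmindedness: EDT Equilibria Are Easier than Nash Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Under imperfect recall, a Nash equilibrium must withstand changes to a player's whole strategy. An equilibrium under evidential decision theory (EDT) must only withstand changes at one infoset. Tewolde et al. (IJCAI 2024) asked what difference this makes computationally. We answer this question. In a single-player game with $n$ nodes, an $\epsilon$-EDT equilibrium can be found in time $n^{O(\log n/(\epsilon\log\log n))}$, regardless of the number of actions and the degree of absentmindedness. For small constant $\epsilon$, this exponent is optimal under Gap-ETH, whereas optimal play is NP-hard. In multi-player games at constant precision, deciding Nash equilibrium existence is $\Sigma_2^{\mathsf P}$-complete, while deciding EDT equilibrium existence is in nondeterministic quasi-polynomial time. At inverse-polynomial and inverse-exponential precision, the two single-player search problems are equivalent. We also give a quasi-polynomial approximation scheme, with relative error and without a constant bound on the degree, for maximizing polynomials with nonnegative coefficients over a simplex.

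## 1 Introduction

An agent is *absentminded* if it can face the same situation several times without telling the visits apart [Piccione and Rubinstein, 1997]. This is the ordinary condition of a program that runs in many copies, or that may not keep records of earlier calls. The agent's expected utility is then a polynomial of possibly high degree in its own action probabilities, and it may need to randomize even when it acts alone.

Two solution concepts ask such an agent to optimize globally. A *Nash equilibrium* requires each player's whole strategy to be a best response. An *EDT equilibrium* requires this only of the randomized action at each infoset separately. The second requirement looks much weaker. Yet Tewolde et al. [2024] found that, with absentmindedness, the two concepts have essentially the same hardness results. Deciding existence is $\Sigma_2^{\mathsf P}$-complete for both at inverse-polynomial precision, and with one player neither admits a fully polynomial approximation scheme under standard assumptions [Tewolde et al., 2023]. Their efficient algorithm for EDT equilibria needs a constant number of actions per infoset. They close by asking how the two concepts differ, especially as search problems. In terms of optimization, the question is how one simplex differs from a product of simplices.

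Our running example is the *absentminded recruiter*. She is asked $D$ times to name a person, and never remembers her earlier answers. She earns $1$ if the $D$ people are distinct and pairwise compatible, and $0$ otherwise. Her best policy is to name a uniformly random member of a largest compatible group. A group of about $D^2/\epsilon$ people already avoids repetitions with probability $1-\epsilon$. This suggests that her problem gets ever harder as $D$ grows. However, the game tree grows too, and we will see that it limits how much absentmindedness can matter.

Let $n$ be the number of nodes, let $D$ be the degree of absentmindedness, and let payoffs lie in $[0,1]$. Define

$$\Lambda:=\min\Big\{D,\ 1+\frac{\log n}{\log\big((\log n)/\epsilon\big)}\Big\}.$$

Our main result is that finding an $\epsilon$-EDT equilibrium of a single-player game takes time

$$n^{\Theta(\Lambda/\epsilon)}.$$

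The upper bound is unconditional. The lower bound assumes Gap-ETH, and it covers $D\ge2$ and precisions from a small constant down to $n^{-1/20}$. Thus the exponent grows linearly with absentmindedness and then saturates. At constant precision, optimal play is NP-hard, so the two concepts separate unless NP has quasi-polynomial algorithms. Table 1 summarizes the comparison.

| Setting | Precision | Nash / optimal | EDT |
|---|---|---|---|
| Single-player, search | 1/exp | $\mathsf{FP}^{\mathsf{NP}}$-complete (Thm. 4) | $\mathsf{FP}^{\mathsf{NP}}$-complete (Thm. 4) |
| | 1/poly | equivalent to EDT (Thm. 4) | equivalent to optimal (Thm. 4) |
| | constant | NP-hard† | $n^{\Theta(\log n/\log\log n)}$ (Thms. 2, 3) |
| Multi-player, existence | 1/exp, 1/poly | $\Sigma_2^{\mathsf P}$-complete† | $\Sigma_2^{\mathsf P}$-complete† |
| | constant | $\Sigma_2^{\mathsf P}$-complete (Thm. 6) | NP-hard, in NQP (Thm. 6) |
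| Same, polylog many infosets | constant | quasi-polynomial (Thm. 7) | quasi-polynomial (Thm. 7) |

*Table 1: Summary of results. NQP is nondeterministic quasi-polynomial time. †: See Tewolde et al. [2024] and Koller and Megiddo [1992].*

The closest earlier algorithms are the approximation schemes for polynomials of *fixed* degree over a simplex [Bomze and de Klerk, 2002; de Klerk et al., 2006]. Their sampling analysis [de Klerk et al., 2015] yields best responses in time $m^{O(D^2/\epsilon)}$ for $m$ actions. This is polynomial for fixed $D$ and $\epsilon$, but exponential in general. We remove the dependence on $D$ and find the right exponent.

Recent work has made much progress on stationary points, which correspond to equilibria under causal decision theory [Bernasconi and Castiglioni, 2026; Anagnostides et al., 2026a; 2026b]. Zheng et al. [2026] approach imperfect-recall games through sum-of-squares hierarchies. To our knowledge, no quasi-polynomial algorithm was known for EDT equilibria with unrestricted absentmindedness.

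Section 2 fixes notation. Section 3 presents our main tool, and Section 4 applies it to single-player games. Section 5 treats general polynomials, and Section 6 treats multi-player games. Full proofs are in the appendix.

## 2 Imperfect-Recall Games

We use the model of Tewolde et al. [2024]. A game $\Gamma$ is an explicitly given tree with $n\ge4$ nodes. Each nonterminal node belongs to chance or to a player. A player's nodes are partitioned into *infosets*, and all nodes of an infoset $I$ have the same action set $A_I$. Each leaf gives each player a rational payoff in $[0,1]$. Zero-sum games are understood up to this normalization. The *degree of absentmindedness* $D$ is the largest number of nodes that one play can have in one infoset.

**Strategies.** A profile $\mu$ assigns a randomized action in $\Delta(A_I)$ to every infoset $I$. An action is drawn independently at each visit. Player $i$ has expected payoff $U^{(i)}(\mu)$, and we drop the superscript if there is one player.

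For a set $J$ of infosets, let $S_J:=\prod_{I\in J}\Delta(A_I)$. The profile $(\beta,\mu_{-J})$ follows $\beta\in S_J$ on $J$ and $\mu$ elsewhere. Let $R_J(\mu)$ be the probability that the play visits $J$. It does not depend on the behavior on $J$.

We often use the following consequence of coupling two plays. Changing each randomized action in $J$ by at most $\xi$ in total variation changes each utility by at most $n\xi R_J(\mu)$. In particular, rounding all probabilities to multiples of $1/Q$ changes utilities by at most $n^2/Q$.

**Solution Concepts.** A profile $\mu$ is an *$\epsilon$-Nash equilibrium* if

$$U^{(i)}(\beta,\mu_{-J})\le U^{(i)}(\mu)+\epsilon\qquad\text{for all }\beta\in S_J,$$

whenever $J$ is the set of all infosets of a player $i$. It is an *$\epsilon$-EDT equilibrium* if this holds whenever $J$ consists of a single infoset of $i$. Equilibria with $\epsilon=0$ are *exact*. With one player, an $\epsilon$-Nash equilibrium is an $\epsilon$-optimal strategy.

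**Computational Problems.** The problems 1P-Opt-S and 1P-EDT-S ask for an $\epsilon$-optimal strategy and an $\epsilon$-EDT equilibrium of a single-player game. With several players, neither kind of equilibrium need exist. The problems Nash-D and EDT-D ask to distinguish games with an exact equilibrium from games with no $\epsilon$-equilibrium.

The precision is *1/exp* if $\epsilon$ is given in binary, and *1/poly* if $1/\epsilon$ is given in unary. We assume $\epsilon\le1/2$, and $\log$ has base $2$. Running times omit a factor polynomial in the input length.

**Complexity Assumptions.** ETH states that 3-SAT with $M$ clauses requires time $2^{\Omega(M)}$ [Impagliazzo et al., 2001]. *Gap-ETH* [Dinur, 2016; Manurangsi and Raghavendra, 2017] states that there are constants $\gamma,\kappa>0$ such that no deterministic $O(2^{\kappa M})$-time algorithm distinguishes satisfiable formulas from those in which every assignment falsifies at least $\gamma M$ clauses.

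## 3 Optimal Play at Few Infosets

Our main tool is a short list that always contains a near-best response.

**Lemma 1.** *Given a game tree, a set $J$ of $k$ infosets, and $\epsilon$, one can compute in time $n^{O(k\Lambda/\epsilon)}$ a list $C(J,\epsilon)\subseteq S_J$ such that for every player $i$ and profile $\mu$,*

$$\max_{\beta\in C(J,\epsilon)}U^{(i)}(\beta,\mu_{-J})\ \ge\ \max_{\beta\in S_J}U^{(i)}(\beta,\mu_{-J})-\epsilon R_J(\mu).$$

*The list does not depend on the payoffs or the chance probabilities. Its entries have bit length $\mathrm{poly}(n,\log(1/\epsilon))$.*

The proof has three steps, which we sketch for one infoset. First, few actions have large probability, so we can guess these actions and their probabilities. Call the others *light*. A node whose history contains many light actions is very unlikely to be reached, and there are only $n$ nodes. Hence a play almost never contains more than $d=O(\Lambda)$ light actions, however deep the tree is.

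Second, we replace the distribution of the light actions by a sample. A play notices the replacement only if it uses the same sample twice, as in the collision bound of Diaconis and Freedman [1980]. If a play has $\tau$ light actions on average, about $d\tau/\epsilon$ samples suffice.

Third, we compress the sample with the tree itself. We feed the samples into successive plays and record only the node at which each play ends. One node encodes $\tau$ samples on average, so about $d/\epsilon$ nodes suffice. The list therefore consists of strategies that imitate a few plays.

Taking $J$ to be the set of all infosets gives the following.

**Theorem 1.** *In games with $k$ infosets, 1P-Opt-S is solvable in time $n^{O(k\Lambda/\epsilon)}$.*

The algorithm of Tewolde et al. [2024] for this task is exponential in the total number of actions. At constant precision, Theorem 1 shows that neither many actions nor deep absentmindedness can cause more than quasi-polynomial running time. That requires many infosets.

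## 4 Complexity of Finding EDT Equilibria

### 4.1 An Algorithm

An $\epsilon$-EDT equilibrium says little about rarely visited infosets. Our algorithm gives a stronger guarantee, in which the error scales with the probability of a visit.

**Theorem 2.** *Given a single-player game and $\epsilon,\delta>0$, one can find in time $n^{O(\Lambda/\epsilon)}/\delta$ a strategy $\mu$ such that*

$$U(\alpha,\mu_{-I})\le U(\mu)+\epsilon R_I(\mu)+\delta\qquad\text{for all infosets }I\text{ and all }\alpha\in\Delta(A_I).$$

*In particular, 1P-EDT-S is solvable in time $n^{O(\Lambda/\epsilon)}$.*

We run best-response dynamics, as Tewolde et al. [2024] do for a bounded number of actions, with Lemma 1 supplying the responses. For $\delta=1/\mathrm{poly}(n)$, the output is nearly optimal *conditional on a visit* at every infoset of non-negligible reach.

### 4.2 A Matching Lower Bound

Call a function $\mathbb N\to\mathbb N$ *regular* if it is nondecreasing, is computable in time $\mathrm{poly}(n)$, and at most doubles when $n$ doubles.

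**Theorem 3.** *Assume Gap-ETH. There are constants $c,\epsilon_0>0$ with the following property. Let $D(n)\ge2$ and $1/\epsilon(n)$ be regular, with $n^{-1/20}\le\epsilon(n)\le\epsilon_0$ for large $n$. Then no algorithm solves 1P-EDT-S in time $O(n^{c\Lambda/\epsilon})$ on games with at most $n$ nodes and degree of absentmindedness at most $D(n)$. Hardness holds even with one infoset, no chance nodes, and payoffs in $\{0,1\}$.*

*Under ETH alone, 1P-EDT-S requires time $n^{\log n/(\log\log n)^{O(1)}}$ at some constant precision.*

The hard games are instances of the absentminded recruiter. Her optimal payoff is determined by the clique number of the compatibility graph [Motzkin and Straus, 1965; Sós and Straus, 1982]. We use the graph of Feige et al. [1996]. The quadratic relation between visits and clique size plays the role of birthday repetition [Aaronson et al., 2014].

Under ETH, 1P-EDT-S at small constant precision is therefore neither polynomial-time solvable nor NP-hard.

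### 4.3 High Precision

The separation disappears once the precision is inverse-polynomial.

**Theorem 4.** *At 1/exp precision, and likewise at 1/poly precision, 1P-Opt-S and 1P-EDT-S are polynomial-time many-one equivalent. The reduction to 1P-EDT-S needs only one infoset, $D=2$, and no chance nodes. At 1/exp precision, both problems are $\mathsf{FP}^{\mathsf{NP}}$-complete.*

This follows by standard methods from the weighted Motzkin–Straus formula of Gibbons et al. [1997].

## 5 One Simplex versus a Product of Simplices

Lemma 1 uses the game tree and bounds additive error. We next show that one simplex remains easy without a tree and with relative error. Say that a polynomial has *size at most $n$* if its degree, its number of variables, and its number of monomials are all at most $n$.

**Theorem 5.** *Let $p$ have nonnegative rational coefficients and size at most $n$. In time $n^{O(\log^2 n/\epsilon^3)}$, one can find a point $\alpha$ of the simplex $\Delta$ with $p(\alpha)\ge(1-\epsilon)\max_\Delta p$.*

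A maximizer is an average of normalized exponent vectors, which is the fixed-point identity of Baum and Eagon [1967]. The key observation is that these vectors are close to the maximizer in relative entropy. Otherwise, a single monomial would exceed the maximum somewhere else. We use this to split the maximizer into two parts. One has low variance and is approximated by Maurey's empirical method (cf. Barman [2015]). The other has so little mass that it only contributes logarithmic degree.

Over a product of simplices, maximizing each monomial separately and taking the best result gives a factor-$n$ approximation. Essentially nothing better is possible.

**Proposition 1.** *For every constant $\delta>0$, it is NP-hard to approximate within a factor $n^{1-\delta}$ the maximum of a polynomial with nonnegative coefficients and size at most $n$ over a product of simplices.*

For games, Theorem 5 gives a guarantee that stays meaningful when all attainable utilities are tiny.

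**Corollary 1.** *In a single-player game, one can find in time $n^{O(\log^2n/\epsilon^3)}$ a strategy $\mu$ with $U(\mu)\ge(1-\epsilon)U(\alpha,\mu_{-I})$ for all $I$ and all $\alpha\in\Delta(A_I)$.*

## 6 Deciding Equilibrium Existence

Both existence problems have the form "there is a profile against which no deviation helps". For EDT, Lemma 1 replaces the inner quantifier by a short enumeration. For Nash, that quantifier cannot be removed unless the polynomial hierarchy collapses.

**Theorem 6.** *For every sufficiently small constant $\epsilon>0$:*

1. *Nash-D is $\Sigma_2^{\mathsf P}$-complete. Hardness holds for two-player zero-sum games with no absentmindedness.*
2. *EDT-D is in nondeterministic time $n^{O(\log n/\log\log n)}$. For every fixed bound $D\ge2$ it is NP-complete, even for two-player zero-sum games.*

The hardness proofs adapt the exit-or-continue construction of Tewolde et al. [2024], which builds on the game of Wichardt [2008]. For the $\Sigma_2^{\mathsf P}$-hardness of max-min values, on which their result rests, see Zhang et al. [2023] and Carminati et al. [2026].

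Tewolde et al. [2024] show that $\Sigma_2^{\mathsf P}$-hardness at 1/poly precision needs only one infoset per player. At constant precision, such games can be solved in quasi-polynomial time.

**Theorem 7.** *In games with $k$ infosets in total, Nash-D and EDT-D are solvable in time $n^{\mathrm{poly}(k,\log n,1/\epsilon)}$. The algorithm finds an $\epsilon$-equilibrium whenever an exact one exists.*

This extends the sampling method of Althöfer [1994] and Lipton et al. [2003] to absentminded players. Lemma 1 reduces the continuum of deviations to a list that is short enough for a union bound.

## 7 Conclusion

The difference between EDT and Nash equilibria depends on the precision. At inverse-polynomial precision, one infoset can simulate a whole single-player game. At constant precision, EDT equilibria save one quantifier, up to a quasi-polynomial overhead. With one player, this overhead is exactly $n^{\Theta(\log n/\log\log n)}$ under Gap-ETH.

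Two quantitative questions remain. The exponent in Theorem 5 is about the square of the lower bound that Theorem 3 implies for it. We also do not know the right exponent in Theorem 7, even for two players with one infoset each.

## References

- S. Aaronson, R. Impagliazzo, D. Moshkovitz. AM with multiple Merlins. *CCC*, 2014.
- I. Althöfer. On sparse approximations to randomized strategies and convex combinations. *Linear Algebra Appl.*, 1994.
- I. Anagnostides, I. Panageas, T. Sandholm, J. Yan. The computational complexity of team zero-sum games. arXiv:2606.16139, 2026a.
- I. Anagnostides, I. Panageas, J. Yan. The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225, 2026b.
- S. Barman. Approximating Nash equilibria and dense bipartite subgraphs via an approximate version of Carathéodory's theorem. *STOC*, 2015.
- L. Baum, J. Eagon. An inequality with applications to statistical estimation for probabilistic functions of Markov processes and to a model for ecology. *Bull. AMS*, 1967.
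- M. Bernasconi, M. Castiglioni. The complexity of min-max optimization with product constraints. arXiv:2602.04665, 2026.
- I. Bomze, E. de Klerk. Solving standard quadratic optimization problems via linear, semidefinite and copositive programming. *J. Global Optim.*, 2002.
- L. Carminati, B. H. Zhang, F. Cacciamani, J. Li, G. Farina, N. Gatti, T. Sandholm. Efficient representations for team and imperfect-recall equilibrium computation. arXiv:2605.01841, 2026.
- E. de Klerk, M. Laurent, P. Parrilo. A PTAS for the minimization of polynomials of fixed degree over the simplex. *Theor. Comput. Sci.*, 2006.
- E. de Klerk, M. Laurent, Z. Sun. An alternative proof of a PTAS for fixed-degree polynomial optimization over the simplex. *Math. Program.*, 2015.
- P. Diaconis, D. Freedman. Finite exchangeable sequences. *Ann. Probab.*, 1980.
- I. Dinur. The PCP theorem by gap amplification. *J. ACM*, 2007.
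- I. Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. *ECCC*, 2016.
- U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM*, 1996.
- L. Gibbons, D. Hearn, P. Pardalos, M. Ramana. Continuous characterizations of the maximum clique problem. *Math. Oper. Res.*, 1997.
- I. Haviv, O. Regev, A. Ta-Shma. On the hardness of satisfiability with bounded occurrences in the polynomial-time hierarchy. *Theory of Computing*, 2007.
- R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *JCSS*, 2001.
- K.-I Ko, C.-L. Lin. Non-approximability in the polynomial-time hierarchy. Technical report, SUNY Stony Brook, 1994.
- D. Koller, N. Megiddo. The complexity of two-person zero-sum games in extensive form. *Games Econ. Behav.*, 1992.
- M. Krentel. The complexity of optimization problems. *JCSS*, 1988.
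- R. Lipton, E. Markakis, A. Mehta. Playing large games using simple strategies. *EC*, 2003.
- P. Manurangsi, P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. *ICALP*, 2017.
- A. Maurer. A bound on the deviation probability for sums of non-negative random variables. *J. Inequal. Pure Appl. Math.*, 2003.
- C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
- T. Motzkin, E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.*, 1965.
- M. Piccione, A. Rubinstein. On the interpretation of decision problems with imperfect recall. *Games Econ. Behav.*, 1997.
- V. T. Sós, E. Straus. Extremals of functions on graphs with applications to graphs and hypergraphs. *J. Combin. Theory B*, 1982.
- E. Tewolde, C. Oesterheld, V. Conitzer, P. W. Goldberg. The computational complexity of single-player imperfect-recall games. *IJCAI*, 2023.
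- E. Tewolde, B. H. Zhang, C. Oesterheld, M. Zampetakis, T. Sandholm, P. W. Goldberg, V. Conitzer. Imperfect-recall games: Equilibrium concepts and their complexity. *IJCAI*, 2024. arXiv:2406.15970.
- P. Wichardt. Existence of Nash equilibria in finite extensive form games with imperfect recall: A counterexample. *Games Econ. Behav.*, 2008.
- B. H. Zhang, G. Farina, T. Sandholm. Team belief DAG. *ICML*, 2023.
- R. Zheng, R. Sim, A. Varvitsiotis. Solving imperfect-recall games via sum-of-squares optimization. arXiv:2602.21722, 2026.
- D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. *Theory of Computing*, 2007.

## A On Section 3

### Proof of Lemma 1

We achieve error $13\epsilon R_J(\mu)$. The lemma follows by running the construction with $\epsilon/13$, which does not increase $\Lambda$.

**Parameters.** Put $L:=(\log n)/\epsilon\ge4$.

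- If $\Lambda=D$, let $h:=1$ and $d:=D$.
- Otherwise, let $h$ be an integer in $[\sqrt L,2\sqrt L]$, and let $d$ be the least integer with $h^d\ge n/\epsilon$. Since $1/\epsilon\le L$, we have $d\le3+2\log n/\log L$.

In both cases $d=O(\Lambda)$. Let $K:=\lceil kd/\epsilon\rceil$ and $Q:=\lceil nh/\epsilon\rceil$.

**The list.** A *description* consists of:

1. for each $I\in J$, a set $H_I$ of fewer than $h$ actions, with weights that are multiples of $1/Q$ and sum to at most $1$;
2. nodes $v_1,\dots,v_K$ of the tree;
3. for each $I\in J$, an integer $1\le r_I\le Kd$ and a sequence $E_I$ of actions, where $\sum_I|E_I|\le8kd$.

To decode it at $I$, write down in order the actions outside $H_I$ that are taken at $I$ on the paths from the root to $v_1,\dots,v_K$. Append $E_I$ and keep the first $r_I$ entries. If there are fewer, discard the description. Play the actions of $H_I$ with their weights, and spread the remaining probability according to the empirical distribution of the kept entries. The list $C(J,\epsilon)$ contains all decoded descriptions.

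The logarithm of the number of descriptions is

$$O\big(k(h-1)\log(n/\epsilon)+K\log n+k\log(n/\epsilon)+kd\log n\big).$$

The last three terms are $O(k\Lambda\log n/\epsilon)$. The first vanishes if $h=1$. Otherwise, $\Lambda/\epsilon\ge L/\log L$, and

$$h\log(n/\epsilon)\le2\sqrt L\,(1+\log L)\log n=O\big((L/\log L)\log n\big).$$

This proves the bound on the running time. The bound on the bit length is clear from the decoding.

**Few light draws.** Fix $i$ and $\mu$. We may assume $R_J(\mu)>0$. From now on we condition on the play visiting $J$. The distribution of the first node visited in $J$ does not depend on the behavior on $J$. Let $V(\beta)\in[0,1]$ be the conditional expected payoff under $(\beta,\mu_{-J})$. Then $U^{(i)}(\beta,\mu_{-J})$ is a constant plus $R_J(\mu)V(\beta)$. Let $\beta^*$ maximize $V$.

Let $H_I$ be the set of actions to which $\beta^*$ gives probability more than $1/h$ at $I$. Call the other actions *light*. Let $\lambda_I$ be the distribution of the action at $I$ conditional on being light. If that event has probability zero, choose $\lambda_I$ arbitrarily. We view a draw at $I$ as first selecting either an action of $H_I$ or the symbol "light", and in the latter case making a *light draw* from $\lambda_I$.

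A *stopped play* follows $(\beta^*,\mu_{-J})$, but halts early if some infoset calls for its $(d+1)$-st light draw. If $d=D$, this never happens. Otherwise, it happens at a node whose history contains $d$ light actions. Each such node is reached with probability at most $h^{-d}$. Hence

$$\Pr[\text{the play halts early}]\le nh^{-d}\le\epsilon.\tag{1}$$

Let $T_I\le d$ be the number of light draws at $I$ in a stopped play, and put

$$\tau_I:=\mathbb E\,T_I,\qquad r_I:=\max\{1,\lceil K\tau_I/2\rceil\}.$$

**Sampling.** Independently for each $I\in J$, let $X_{I,1},X_{I,2},\dots$ be independent samples from $\lambda_I$. Obtain $\hat\beta$ from $\beta^*$ by replacing each $\lambda_I$ with the empirical distribution of $X_{I,1},\dots,X_{I,r_I}$.

A light draw under $\hat\beta$ picks a uniform index in $\{1,\dots,r_I\}$. If this index has not been used before in the play, it reveals a fresh sample from $\lambda_I$. Averaging over the samples, we can therefore couple a play under $\hat\beta$ with a play under $\beta^*$ so that they agree until an index repeats. In this coupling, the indices are independent of the play under $\beta^*$. The probability of a repetition during the stopped play is thus at most

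$$\sum_{I\in J}\sum_{j=1}^{d}\Pr[T_I\ge j]\,\frac{j-1}{r_I}\le\sum_{I\in J}\frac{d\tau_I}{r_I}\le\frac{2kd}{K}\le2\epsilon.$$

Together with (1), this gives $\mathbb E[V(\beta^*)-V(\hat\beta)]\le3\epsilon$. The difference is nonnegative because $\beta^*$ is optimal. By Markov's inequality,

$$\Pr\big[V(\hat\beta)\ge V(\beta^*)-12\epsilon\big]\ge3/4.\tag{2}$$

**Compression.** Using the same samples, run $K$ stopped plays one after another. Each light draw at $I$ takes the next unread entry of $X_{I,1},X_{I,2},\dots$. All other randomness is fresh. These plays are independent and identically distributed. Let $v_1,\dots,v_K$ be their final nodes, and let $N_I$ be the number of entries read at $I$.

The variable $N_I$ has mean $K\tau_I$ and variance at most $K\,\mathbb E\,T_I^2\le Kd\tau_I$. Write $x_+=\max\{x,0\}$. For $a>0$ we have $(x-a)_+\le x^2/(4a)$. If $\tau_I>0$, taking $x=K\tau_I-N_I$ and $a=K\tau_I/2$ gives

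$$\mathbb E\,(K\tau_I/2-N_I)_+\le d/2.$$

Hence $\mathbb E(r_I-N_I)_+\le d/2+1\le2d$. This also holds if $\tau_I=0$. By Markov's inequality,

$$\Pr\Big[\sum_{I\in J}(r_I-N_I)_+\le8kd\Big]\ge3/4.\tag{3}$$

Fix an outcome in both events (2) and (3). The actions outside $H_I$ taken at $I$ on the paths to $v_1,\dots,v_K$ are exactly $X_{I,1},\dots,X_{I,N_I}$. Let $E_I$ consist of the entries $X_{I,j}$ with $N_I<j\le r_I$. Give each action of $H_I$ its probability under $\beta^*$, rounded down to a multiple of $1/Q$.

This is a valid description. At each infoset, it decodes to a randomized action within total variation $h/Q$ of $\hat\beta$. The rounding costs at most $nh/Q\le\epsilon$, so the decoded entry has value at least $V(\beta^*)-13\epsilon$. ∎

Theorem 1 follows by evaluating every entry of the list for the set of all infosets.

## B On Section 4

### Proof of Theorem 2

Start from any pure strategy $\mu$. While some infoset $I$ and some $\alpha\in C(\{I\},\epsilon/2)$ satisfy

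$$U(\alpha,\mu_{-I})>U(\mu)+\tfrac\epsilon2R_I(\mu)+\delta,$$

switch to $\alpha$ at $I$. Each switch raises $U$ by more than $\delta$, so there are at most $1/\delta$ switches. Every randomized action in use is pure or comes from a list, so bit lengths stay bounded. At termination, Lemma 1 gives the stated inequality. For 1P-EDT-S, run the algorithm with both parameters equal to $\epsilon/2$. ∎

### Proof of Theorem 3

**The recruiter's value.** Let $G$ be a graph with clique number $\omega$, and let $d\ge2$. The player names a vertex $d$ times at one infoset. She earns $1$ if the answers are distinct and pairwise adjacent, and $0$ otherwise. Her utility is

$$U(\alpha)=d!\sum_{\text{$d$-cliques }B}\ \prod_{a\in B}\alpha_a.$$

If two vertices are nonadjacent, $U$ is affine when probability is shifted between them. So some maximizer is supported on a clique. On a clique, Maclaurin's inequality shows that the uniform distribution is optimal. Therefore

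$$\max U=v(\omega):=\prod_{j=1}^{d-1}(1-j/\omega)_+.$$

Suppose $r\ge d^2$ and $\omega\le(1-\gamma/2)r$, where $0<\gamma\le1$. Then $(1-j/\omega)_+\le(1-j/r)(1-\gamma j/(2r))$ for all $j<d$. Also $v(r)\ge1-d(d-1)/(2r)\ge1/2$. Using $1-e^{-x}\ge x/2$ on $[0,1]$, we get

$$v(r)-v(\omega)\ge\tfrac12\Big(1-e^{-\gamma d(d-1)/(4r)}\Big)\ge\frac{\gamma d^2}{32r}.\tag{4}$$

**Parameters.** Take $\gamma,\kappa$ from Gap-ETH and let $\epsilon_0\le\gamma/33$. For large $n$, put $L:=(\log n)/\epsilon$ and

$$d:=\min\Big\{D,\Big\lfloor\frac{\log n}{8\log L}\Big\rfloor\Big\},\qquad r:=\Big\lfloor\frac{\gamma d^2}{33\epsilon}\Big\rfloor,\qquad b:=\Big\lfloor\frac{\log n}{6d}\Big\rfloor.$$

Since $\epsilon\ge n^{-1/20}$, we have $\log L\le(\log n)/16$ for large $n$. Hence $d\ge2$ and $d=\Theta(\Lambda)$. Moreover $d^2\le r\le L^2$ and $b\ge1$. It follows that $r^d\le n^{1/4}$ and $8^{bd}\le n^{1/2}$, and that

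$$M(n):=rb=\Theta(\Lambda\log n/\epsilon).$$

Here and below, the implied constants depend only on $\gamma$.

**The reduction.** Take a 3-CNF formula with at most $M(n)$ clauses. Repeat all clauses equally often so that their number lies in $[rb/2,rb]$. Divide them into $r$ groups of at most $b$ clauses.

The graph $G$ has a vertex for each group and each assignment to that group's variables that satisfies the group. Two vertices are adjacent if they come from different groups and agree on their common variables. There are at most $r8^b$ vertices, so the recruiter's game has at most $2n^{3/4}\le n$ nodes.

If the formula is satisfiable, then $\omega=r$. A clique that misses $t$ groups yields an assignment that falsifies at most $tb$ clauses. So if every assignment falsifies a $\gamma$-fraction of the clauses, then $\omega\le(1-\gamma/2)r$.

By (4), the optimal values in the two cases differ by more than $\epsilon$. With one infoset, an $\epsilon$-EDT equilibrium is $\epsilon$-optimal. Comparing its value with $v(r)-\epsilon$ therefore distinguishes the cases.

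**Running time.** Given a formula with $M$ clauses, choose the least sufficiently large power of two $n$ with $M(n)\ge M$. Regularity gives $M(2n)=O(M(n))$, so $M(n)=O(M)$ for large $M$. Also $\log n=O(\epsilon_0M)$. An algorithm with running time $O(n^{c\Lambda/\epsilon})$ would thus decide the gap problem in time $2^{O(c+\epsilon_0)M}$. For small enough $c$ and $\epsilon_0$, this contradicts Gap-ETH.

Finally, Dinur [2007] reduces 3-SAT with $N$ clauses in polynomial time to the gap problem with a constant $\gamma$ and $M=N(\log N)^{O(1)}$ clauses. For constant $\epsilon$ and $D(n)=n$, our reduction has $M=\Theta(\log^2n/\log\log n)$. Under ETH, the required time is $2^{\Omega(N)}=n^{\log n/(\log\log n)^{O(1)}}$. ∎

### Proof of Theorem 4

An $\epsilon$-optimal strategy is an $\epsilon$-EDT equilibrium, which gives one direction. For the other, we pass through the problem of finding a maximum-weight independent set.

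**From optimal play to independent sets.** Choose $Q\ge2n^2/\epsilon$. Build a Boolean circuit with fan-in two that decodes its input as a strategy $\mu$ with probabilities in multiples of $1/Q$, and outputs $\lfloor2U(\mu)/\epsilon\rfloor$. Let every such strategy have an encoding. Then an input that maximizes the output is $\epsilon$-optimal. The output has $t$ bits, where $2^t=O(1/\epsilon)$, and we give each of them its own gate.

Create one vertex for each gate and each row of its truth table. Join two vertices if they give some wire different values. Each vertex has weight $2^t$, plus $2^j$ if it sets output bit $j\in\{0,\dots,t-1\}$ to $1$.

An independent set contains at most one vertex per gate, and its extra weights sum to less than $2^t$. A maximum-weight independent set therefore has a vertex for every gate. It describes an evaluation of the circuit with maximum output. All weights are $O(1/\epsilon)$.

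**From independent sets to EDT.** Let the weights $w_a$ be positive integers with sum $W$, and let $w^*$ be the optimum. The player names two vertices $a,a'$ at one infoset. She earns $1-\frac12(1/w_a+1/w_{a'})$ if they are equal or adjacent, and $1$ otherwise. Then

$$f(\alpha):=1-U(\alpha)=\sum_a\frac{\alpha_a^2}{w_a}+\sum_{\text{edges }\{a,a'\}}\alpha_a\alpha_{a'}\Big(\frac1{w_a}+\frac1{w_{a'}}\Big).$$

This function is affine when probability is shifted between adjacent vertices. Given $\alpha$, we can thus move in polynomial time to a point whose support $B$ is independent, without increasing $f$. The Cauchy–Schwarz inequality then gives $f(\alpha)\ge1/w(B)$. Conversely, probabilities proportional to the weights on an optimal set give $f=1/w^*$.

For a $1/W^2$-EDT equilibrium, we obtain $1/w(B)\le1/w^*+1/W^2$. As the weights are integers, $w(B)=w^*$. The new precision is inverse-polynomial if the original one was.

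Maximizing the output of a circuit is $\mathsf{FP}^{\mathsf{NP}}$-complete [Krentel, 1988]. We have reduced 1P-Opt-S to this problem, and this problem to 1P-EDT-S at 1/exp precision. This proves the last claim. ∎

## C On Section 5

### Proof of Theorem 5

We achieve the factor $1-4\epsilon$ and then rescale $\epsilon$. We may assume that $n\ge2$ and that $p$ is nonzero and has no constant term. Write $p(x)=\sum_tc_tx^{e_t}$ with $c_t>0$. Let $d_t:=\|e_t\|_1$ and $v_t:=e_t/d_t\in\Delta$.

For the analysis, fix a maximizer $\alpha$ and scale $p$ so that $p(\alpha)=1$. Then $q_t:=c_t\alpha^{e_t}$ is a probability distribution on the monomials. Below, $t$ ranges over the support of $q$, and $a$ ranges over the support of $\alpha$. Put $\bar d:=\sum_tq_td_t$.

**Exponent vectors are close to the maximizer.** The partial derivatives of $p$ at $\alpha$ are equal on the support of $\alpha$. Since $\alpha_a\partial_ap(\alpha)=\sum_tq_te_{t,a}$, their common value is $\bar d$. Hence

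$$\sum_tq_te_t=\bar d\,\alpha.\tag{5}$$

Let $v$ be the random vector that equals $v_t$ with probability $q_td_t/\bar d$. By (5), $\mathbb Ev=\alpha$. Optimality of $\alpha$ also gives

$$1\ge p(v_t)\ge c_tv_t^{e_t}=q_t\exp\big(d_t\,\mathrm{KL}(v_t\|\alpha)\big).$$

Therefore $\bar d\,\mathbb E\,\mathrm{KL}(v\|\alpha)\le\sum_tq_t\ln(1/q_t)\le\ln n$. Put $\varphi(s):=s\ln s-s+1\ge0$ and $\varphi_a:=\mathbb E\,\varphi(v_a/\alpha_a)$. The inequality becomes

$$\bar d\sum_a\alpha_a\varphi_a\le\ln n.\tag{6}$$

**Splitting the maximizer.** Let $v'$ be an independent copy of $v$. Define

$$g:=\min\{v,4v'\}\ \text{ coordinatewise},\qquad z:=\alpha-\mathbb Eg\ge0.$$

Fix $a$, and write $s=v_a/\alpha_a$ and $s'=v'_a/\alpha_a$. Both have mean $1$. We use three elementary bounds: $s=O(\varphi(s))$ for $s\ge2$, $\ 1=O(\varphi(s))$ for $s\le1/2$, and $(s-1)^2\le4\varphi(s)$ for $s\le2$.

First,

$$z_a/\alpha_a=\mathbb E(s-4s')_+\le\mathbb E(s-2)_++\mathbb E(2-4s')_+=O(\varphi_a).$$

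Second, $\mathbb E(g_a/\alpha_a-1)^2=O(\varphi_a)$. To see this, consider three events.

- If $s>2$, the square is at most $4ss'+1$. By independence, this event contributes at most $\mathbb E[(4s+1)\mathbf 1_{s>2}]=O(\varphi_a)$.
- If $s\le2$ and $s'<1/2$, the square is at most $1=O(\varphi(s'))$.
- If $s\le2$ and $s'\ge1/2$, the square is $(s-1)^2\le4\varphi(s)$.

Third, $\mathbb Eg_a^2\le4\,\mathbb E[v_av'_a]=4\alpha_a^2$. By (6), there is thus an absolute constant $C$ with

$$\bar d\,\|z\|_1\le C\ln n,\qquad\bar d\sum_a\frac{\mathrm{Var}(g_a)}{\alpha_a}\le C\ln n,\qquad\mathbb Eg_a^2\le4\alpha_a^2.\tag{7}$$

**Sampling the first part.** Let $\hat x$ be the average of $K:=\lceil C'\ln n/\epsilon^2\rceil$ independent copies of $g$, where $C'$ is a large constant. Put $y:=\hat x+z$, so that $\mathbb Ey=\alpha$. By (7) and Markov's inequality, with probability at least $3/4$,

$$\bar d\sum_a(y_a-\alpha_a)^2/\alpha_a\le\epsilon^2.\tag{8}$$

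The average of $K$ independent copies of a nonnegative variable $X$ is at most $\mathbb EX-\xi$ with probability at most $\exp(-K\xi^2/(2\,\mathbb EX^2))$ [Maurer, 2003]. Hence $\Pr[y_a<\alpha_a/2]\le e^{-K/32}$. With probability at least $3/4$, we have $y_a\ge\alpha_a/2$ for all $a$. Fix an outcome with this property and with (8).

Let $\sigma:=\|y\|_1\ge1/2$ and $\tilde q_t:=c_t(y/\sigma)^{e_t}$. We have $\ln s\ge(s-1)-(s-1)^2$ for $s\ge1/2$, and $\ln\sigma\le\sigma-1$. So (5) and (8) give

$$\sum_tq_t\ln\frac{q_t}{\tilde q_t}=\bar d\Big(\ln\sigma-\sum_a\alpha_a\ln\frac{y_a}{\alpha_a}\Big)\le\epsilon^2.$$

Since $\sum_t\tilde q_t\le p(y/\sigma)\le1$, we can complete $\tilde q$ to a probability distribution by adding one outcome. Pinsker's inequality then gives $\tilde q(B)\ge q(B)-\epsilon$ for every set $B$ of monomials.

Put $m_t:=\sum_ae_{t,a}z_a/\alpha_a$. By (5) and (7), $\sum_tq_tm_t=\bar d\|z\|_1\le C\ln n$. The set $B:=\{t:m_t\le C\ln n/\epsilon\}$ therefore has $q(B)\ge1-\eps$ by Markov's inequality, and so

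$$\tilde q(B)\ge1-2\epsilon.\tag{9}$$

**Sampling the second part.** Let $\zeta:=\|z\|_1\le1$ and $r:=\lceil4C^2\ln^2n/\epsilon^3\rceil$. Let $\hat\lambda$ be the empirical distribution of $r$ independent samples from $z/\zeta$. If $\zeta=0$, use arbitrary samples. Put $\hat z:=\zeta\hat\lambda$.

Expand the product $(\hat x+\hat z)^{e_t}$ over its $d_t$ factors. Consider a summand that takes $N$ factors from $\hat z$. By keeping only the contributions in which these factors use distinct samples, we see that its expectation is at least $1-N(N-1)/(2r)$ times the corresponding summand of $(\hat x+z)^{e_t}=y^{e_t}$.

Now weight the summands of $y^{e_t}$ in proportion to their values. Then $N$ is a sum of independent Bernoulli variables with mean $\sum_ae_{t,a}z_a/y_a\le2m_t$. Thus $N(N-1)$ has mean at most $4m_t^2$, and for $t\in B$,

$$\mathbb E\,(\hat x+\hat z)^{e_t}\ge(1-2m_t^2/r)\,y^{e_t}\ge(1-\epsilon)\,y^{e_t}.$$

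We have $\|\hat x+\hat z\|_1=\sigma$. By (9), some outcome satisfies $p((\hat x+\hat z)/\sigma)\ge1-3\epsilon$.

**Enumeration.** Round $\zeta$ up to a multiple $\zeta'$ of $\epsilon/(2n)$. No coordinate of $\hat x+\zeta\hat\lambda$ decreases, and the norm grows by a factor of at most $1+\epsilon/n$. As the degree is at most $n$, the normalization of $\hat x+\zeta'\hat\lambda$ has value at least $1-4\epsilon$.

This point is determined by $2K$ monomials, $r$ variables, and one of $O(n/\epsilon)$ values of $\zeta'$. The algorithm evaluates $p$ at all $n^{O(\log^2n/\epsilon^3)}$ points of this form and returns the best. ∎

### Proof of Proposition 1

Given a graph, introduce a simplex $\{(x_a,\bar x_a)\}$ for each vertex $a$, and let

$$p:=\sum_ax_a\prod_{a'\text{ adjacent to }a}\bar x_{a'}.$$

The size of $p$ is at most twice the number of vertices. It is affine on each simplex, so its maximum is attained at a $0/1$ point. There it counts the chosen vertices that have no chosen neighbor. Hence the maximum is the independence number. On $N$-vertex graphs, this number is NP-hard to approximate within $N^{1-\delta}$ for every $\delta>0$ [Zuckerman, 2007]. ∎

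### Proof of Corollary 1

The function $\alpha\mapsto U(\alpha,\mu_{-I})$ has nonnegative coefficients and size at most $n$. Start from the uniform strategy. Use Theorem 5 with $\epsilon/2$ to compute a response $\alpha$ at each infoset, and switch whenever $U(\mu)<(1-\epsilon/2)U(\alpha,\mu_{-I})$.

The uniform strategy reaches every leaf with at least $n^{-n}$ times its probability under any other strategy. Its value is therefore at least $n^{-n}$ times the optimum, and there are $O(n\log n/\epsilon)$ switches. The enumerated points do not depend on the coefficients, so bit lengths stay bounded. At termination, $U(\mu)$ is at least $(1-\epsilon/2)^2\ge1-\epsilon$ times the value of any deviation at one infoset. ∎

## D On Section 6

### Proof of Theorem 6

**Membership.** Nash-D is in $\Sigma_2^{\mathsf P}$ by Tewolde et al. [2024].

For EDT-D, guess a profile whose probabilities are multiples of $1/Q$, where $Q=\lceil4n^2/\epsilon\rceil$. Accept if no infoset $I$ has a deviation in $C(\{I\},\epsilon/2)$ that gains more than $\epsilon/2$. By Lemma 1, an accepted profile is an $\epsilon$-EDT equilibrium. Rounding an exact EDT equilibrium changes its utilities, and those of all deviations, by at most $\epsilon/4$. So the rounded profile is accepted. The verification takes time $n^{O(\Lambda/\epsilon)}$, which is polynomial for fixed $D$ and $\epsilon$.

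**A common construction.** We use unnormalized payoffs for P1, which P2 minimizes. Let $\Gamma'$ be a zero-sum game with payoffs in $[-4,1]$ in which P1 can guarantee $-1$. Suppose that, for a constant $\gamma\in(0,1]$, one of the following holds.

- *Yes:* P1 can guarantee $0$.
- *No:* Against each strategy of P1, some reply of P2 holds her to at most $-\gamma$.

In the new game, P2 first chooses *out*, *left*, or *right*. Choosing *out* ends the game with payoff $0$. Otherwise, a fair coin leads either to $\Gamma'$ or to a shoot-out. No later infoset reveals whether P2 chose left or right. In the shoot-out, P1 names a side twice, and does not recall her first answer. She earns $3$ if both answers are the side that P2 did not choose, and $-1$ otherwise.

If P1 names left with probabilities $x$ and $x'$, then P2's two sides give her $4xx'-1$ and $4(1-x)(1-x')-1$. The smaller value is at most $0$, and both are $0$ if $x=x'=1/2$. On the other hand, P1 earns at least $1$ by twice naming the side that P2 is less likely to choose.

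In the yes case, let P2 choose *out*. Let P1 use her guaranteeing strategy in $\Gamma'$ and randomize uniformly in the shoot-out. This is an exact Nash equilibrium, and hence an exact EDT equilibrium.

In the no case, take any profile. P2 can deviate so that the payoff is at most $(-\gamma+0)/2$. P1 can deviate so that it is at least $0$, by securing $-1$ in $\Gamma'$ and $1$ in the shoot-out. One of them therefore gains at least $\gamma/4$. After normalizing the payoffs, the gain is at least $\gamma/28$.

**Hardness of Nash-D.** For some constant $\gamma>0$, it is $\Sigma_2^{\mathsf P}$-hard to distinguish the following cases for a 3-CNF formula $\phi(x,y)$ [Ko and Lin, 1994; see also Haviv et al., 2007].

- There is an $x$ for which every $y$ falsifies at least a $\gamma$-fraction of the clauses.
- For every $x$, some $y$ satisfies all clauses.

In $\Gamma'$, chance picks a uniformly random clause. P2 sets each of its $y$-variables, at one infoset per variable. P1 sets each of its $x$-variables twice, at two infosets per variable. Her payoff is

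$$\mathbf 1[\text{the clause is false under her first answers}]-\#\{\text{variables with two different answers}\}-\gamma.$$

Consistent pure answers guarantee her $-\gamma\ge-1$. In the first case, suitable ones guarantee $0$.

In the second case, let $x_j$ be the probability that her first answer for variable $j$ is $1$. Round each $x_j$ to the nearest bit, and let P2 play a satisfying $y$ for the rounded assignment. A clause is then false with probability at most $\sum_j\min\{x_j,1-x_j\}$, summed over its $x$-variables. Her two answers for variable $j$ are independent, so they differ with probability at least $\min\{x_j,1-x_j\}$. Her payoff is thus at most $-\gamma$.

Giving P1 two different infosets in the shoot-out, we obtain a game with no absentmindedness.

**Hardness of EDT-D.** By the PCP theorem, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment falsifies a $\gamma$-fraction of the clauses, for some constant $\gamma>0$. In $\Gamma'$, chance picks a uniformly random clause, and P1 sets its variables at one infoset per variable. She earns $0$ if the clause is satisfied, and $-1$ otherwise.

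Put both decisions of the shoot-out into one infoset, so that $D=2$. P2 has only one infoset, so his deviation in the no case is an EDT deviation. P1 always earns at least $-1$ in $\Gamma'$, so she only needs to deviate at the shoot-out infoset. Hence the no case has no $\epsilon$-EDT equilibrium for $\epsilon<\gamma/28$. ∎

### Proof of Theorem 7

Call a pair $(i,J)$ a *unit* if it appears in the definition of the equilibrium concept and $J$ is nonempty. There are at most $k$ units. Put $\delta:=\epsilon/9$.

A *test* is a triple $(i,J,\beta)$, where $(i,J)$ is a unit and $\beta\in C(J,\delta)$. For each player who has an infoset, we add one test with $J=\emptyset$, which represents not deviating. By Lemma 1, the number $N$ of tests satisfies $\ln N=O(k\log^2n/\epsilon)$. Let

$$d:=\lceil\log(n/\delta)\rceil,\qquad r:=\lceil kd^2\delta^{-2}\ln(8N)\rceil,\qquad Q:=\lceil n/\delta\rceil.$$

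**The algorithm.** Enumerate all profiles in which each infoset gives one action a weight that is a multiple of $1/Q$, and spreads the remaining probability according to an empirical distribution of $r$ actions. There are at most $((Q+1)n^{r+1})^k$ such profiles. Accept a profile if no unit gains more than $8\delta$ from a deviation in its list.

The running time is $n^{\mathrm{poly}(k,\log n,1/\epsilon)}$. By Lemma 1, an accepted profile is an $\epsilon$-equilibrium.

**Some profile is accepted.** Let $\mu$ be an exact equilibrium. Call an action light if $\mu$ gives it probability at most $1/2$. Each infoset has at most one other action. As in Appendix A, obtain $\hat\mu$ by replacing each conditional distribution of light actions with the empirical distribution of $r$ independent samples.

Fix a test $(i,J,\beta)$. Halt a play of $(\beta,\hat\mu_{-J})$ as soon as the infosets outside $J$ call for a $(d+1)$-st light draw in total. Let $F^-$ and $F^+$ be the expected payoffs of $i$ when halted plays receive $0$ and $1$, respectively. These are functions of the samples, and

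$$F^-\le U^{(i)}(\beta,\hat\mu_{-J})\le F^+.$$

With $\mu$ in place of $\hat\mu$, the play halts with probability at most $n2^{-d}\le\delta$, as in (1). A sample index repeats within the first $d$ light draws with probability at most $d^2/r\le\delta$. By the coupling of Appendix A, both $\mathbb EF^-$ and $\mathbb EF^+$ are within $2\delta$ of $U^{(i)}(\beta,\mu_{-J})$.

Changing one of the $kr$ samples changes one empirical distribution by at most $1/r$ in total variation. It therefore changes $F^\pm$ by at most $d/r$. The bounded-differences inequality [McDiarmid, 1989] gives

$$\Pr\big[|F^\pm-\mathbb EF^\pm|>\delta\big]\le2\exp\Big(-\frac{2\delta^2r}{kd^2}\Big)<\frac1{2N}.$$

By a union bound, there is an outcome in which the utility of every test under $\hat\mu$ is within $3\delta$ of its utility under $\mu$.

Finally, round the probabilities of the non-light actions down to multiples of $1/Q$, and give the excess to the empirical distributions. This changes each utility by at most $\delta$ and produces an enumerated profile. No deviation gains anything against $\mu$, so no tested deviation gains more than $8\delta$ against this profile. It is accepted. ∎
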